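\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{kor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}
\title[Prescribed relative Brauer groups]{Curves over number fields with prescribed relative Brauer group}
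\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Brauer classes of a number field which are split by the function field of a given curve form a finite group. We study the inverse problem, and show that every finite subgroup of $\Br(\qq)$ is the relative Brauer group of a curve over $\qq$. The indices of the curve over all the fields $\qq_p$ can be prescribed at the same time, subject only to the obvious necessary condition. The same holds over every number field with at most one real place. Over the remaining number fields it holds up to quaternion algebras ramified only at infinity. The results are unconditional, and no Mordell--Weil group has to be computed.
\end{abstract}
\maketitle

\section{Introduction and statement of main results}

\textit{Relative Brauer groups of curves}: Let $k$ be a field of characteristic zero. A curve over $k$ is always meant to be smooth, projective and geometrically connected. The relative Brauer group of a curve $C$ is
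$$\Br(C/k):=\ker\bigl(\Br(k)\to \Br(k(C))\bigr).$$
It is a torsion quotient of the group of Galois invariant divisor classes on $C_{\overline{k}}$. For a number field $k$ it is therefore finite, by the Mordell--Weil theorem. We ask whether finiteness is the only restriction.

\begin{problem}[Inverse problem for relative Brauer groups]
\label{prob:global}
Let $k$ be a number field and $B\le \Br(k)$ a finite subgroup. Is there a curve $C$ over $k$ with $\Br(C/k)=B$?
\end{problem}

The local situation is completely understood. Recall that the index of a curve is the greatest common divisor of the degrees of its closed points. By theorems of Roquette (\cite{Roq}) and Lichtenbaum (\cite{Lich}), a curve of index $n$ over a $p$-adic field splits exactly the Brauer classes of order dividing $n$. This leads to a refinement of Problem \ref{prob:global}.

\begin{problem}[Inverse problem, with local conditions]
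\label{prob:local}
For each finite place $v$ of $k$, let $n_v$ be a positive integer annihilating $\inv_v(B)$, with $n_v=1$ for almost all $v$. Is there a curve $C$ with $\Br(C/k)=B$ whose index over $k_v$ equals $n_v$ for all finite $v$?
\end{problem}

If varieties of any dimension are allowed, then Problem \ref{prob:global} is solved by a product of Severi--Brauer varieties, due to Amitsur's theorem (\cite{Ami}). In dimension zero the answer is as negative as possible: Fein, Kantor and Schacher (\cite{FKS}) showed that every non-trivial finite extension of a number field has infinite relative Brauer group. For curves, the inclusion $B\subseteq \Br(C/k)$ is easy to achieve, by taking a curve inside the above product. The difficulty lies in the opposite inclusion, since any unforeseen rational point on the Jacobian of $C$ may contribute a further class. Local arguments only bound $\Br(C/k)$ by the group of classes which $C$ splits over every completion, and that group is usually much larger than $B$. Exact computations have been carried out for curves of genus one by Han (\cite{Han}), by Ciperiani and Krashen (\cite{CK}) and by Haile, Han and Wadsworth (\cite{HHW}), and for torsors of period two by Creutz (\cite{Cre}). These works start from a given curve or torsor. We are not aware of a published result which realizes an arbitrary prescribed group.

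\textit{Main results and structure of the paper}: We solve both problems over $\qq$, and more generally over all number fields with at most one real place.

\begin{theorem}
\label{thm:intro}
Let $k$ be a number field with at most one real place, e.g.\ $k=\qq$. Then the relative Brauer groups of curves over $k$ are exactly the finite subgroups of $\Br(k)$. Moreover, Problem \ref{prob:local} always has a positive answer over $k$, and the curve may be chosen of the form $Y^N=af(t)$ with $a\in k^\times$ and $f\in k[t]$.
\end{theorem}

This is a special case of Theorem \ref{thm:main}, which applies to every number field. It gives a positive answer whenever the classes in $B$ ramify, all together, at no more than one real place. In particular it covers all groups $B$ of odd order. Otherwise it falls short of a full answer by an explicit elementary-abelian $2$-group, see Section \ref{sec:real}.

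Section \ref{sec:pre} collects tools from class field theory and from descent on cyclic covers of the line. In Section \ref{sec:char} we construct cyclic extensions with prescribed decomposition groups (Theorem \ref{thm:char}). The main theorem is proved in Section \ref{sec:main}. As an application, every finite abelian group occurs as the obstruction to the local-global principle for splitting by a curve (Corollary \ref{kor:defect}).

\textit{Ideas used in the proofs}: We let $f$ be the minimal polynomial of a generator of a suitable abelian extension $F|k$. The curve $Y^N=af(t)$ then splits the cyclic algebras $(\chi,a)$, for all characters $\chi$ of $\Gal(F|k)$, and we arrange that these make up $B$. Multiplying $a$ by a norm from $F$ changes the curve, but not these algebras. We use this freedom to exclude all other classes.

To a class $\alpha$ split by the curve we attach elements of $F^\times$ whose valuations record the local invariants of $\alpha$. This is a variant of the descent map of Poonen and Schaefer (\cite{PS}). We then force these valuations to be proportional to those of $a$, by applying Artin reciprocity to auxiliary cyclic extensions of $F$ which ramify only at primes dividing $a$. Controlling a descent through the ramified primes of a twist is a method familiar from the work of Mazur and Rubin (\cite{MR}).

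In our situation the twisting primes have to split completely in $F$. We must therefore control the Frobenius of an auxiliary extension at the \textit{conjugates} of its own ramified primes. This is a ``spin'' in the sense of \cite{FIMR}, which Chebotarev's theorem does not prescribe. We make three equal spins cancel each other. This device is taken from the proof of Shafarevich's theorem on solvable Galois groups, where it is used for modules of prime exponent (\cite[Theorem 9.2.9]{NSW}). We need it for arbitrary exponent and with non-trivial conditions at wild places, and so we give a complete proof.

\section{Prerequisites}
\label{sec:pre}

\subsection{Characters and reciprocity}
Fix an integer $N\ge 2$. A \textit{character} of a field $K$ is an element of $H^1(K,\zz/N)$. If $K$ is a local field, we also view a character $x$ as a homomorphism $K^\times\to\zz/N$, via local class field theory. Thus $x(u)/N$ is the invariant of the cup product of $x$ with the Kummer class of $u$. For unramified $x$ one has $x(u)=x(\Fr)\ord(u)$. We call $x$ \textit{totally ramified} if it maps the inertia group onto $\zz/N$. At archimedean places, ``unramified'' means ``trivial''.

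Let $K$ be a number field, and write $x_w$ for the localization of a character $x$ at a place $w$. For $u\in K^\times$, the cyclic algebra $(x,u)\in\Br(K)$ has invariants $x_w(u)/N$, and Artin reciprocity states that $\sum_w x_w(u)=0$. We use two standard existence theorems, namely a part of the Poitou--Tate sequence (\cite[8.6.10]{NSW}) and the Grunwald--Wang theorem (\cite[Ch.\ X, Theorem 5]{AT}).

\begin{prop}
\label{prop:cft}
Let $\Sigma$ be a finite set of places of $K$, and let $y_w$ be a character of $K_w$ for each $w\in\Sigma$.
\begin{itemize}
\item[a)] Assume that $\Sigma$ contains the archimedean places and the divisors of $N$. Let $V_\Sigma$ be the finite group of all $u\in K^\times/K^{\times N}$ with $\ord_w(u)\equiv 0$ mod $N$ for $w\notin\Sigma$. Then the $y_w$ are the localizations of a character of $K$ unramified outside $\Sigma$ if and only if $\sum_{w\in\Sigma}y_w(u)=0$ for all $u\in V_\Sigma$.
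\item[b)] Assume that $y_w\in 2H^1(K_w,\zz/N)$ for all $w\in\Sigma$ dividing $2$. Then the $y_w$ are the localizations of some character of $K$.
\end{itemize}
\end{prop}

The hypothesis in b) takes care of Wang's special case. Indeed, the obstruction there is obtained by evaluating certain $y_w$ with $w|2$ at an element whose square is an $N$-th power.

\begin{lemma}
\label{lem:approx}
Let $L|k$ be a finite Galois extension of number fields, and $\Sigma$ a finite set of places of $k$ containing the archimedean ones. Let $(c_v)$ be an idele of $k$ with $c_v=1$ for $v\notin\Sigma$, whose idele class is a norm from $L$. Then there exist $c\in k^\times$ and a prime $q\notin\Sigma$, completely split in $L$, such that $c\in c_vk_v^{\times N}$ for $v\in\Sigma$ and $c$ is a unit outside $\Sigma\cup\{q\}$.
\end{lemma}
\begin{proof}
Write $(c_v)=c_0\Nm(z)$ with $c_0\in k^\times$ and $z$ an idele of $L$. Let $\mathcal{U}$ be the open group of unit ideles of $L$ which are $N$-th powers at all places over $\Sigma$. By Chebotarev's theorem, there is a prime of $L$, lying over a completely split prime $q\notin\Sigma$, whose uniformizing idele $\pi$ satisfies $z\pi=z_0\varepsilon$ with $z_0\in L^\times$ and $\varepsilon\in\mathcal{U}$. Take $c:=c_0\Nm(z_0)$.
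\end{proof}

\subsection{Brauer classes split by a cyclic cover of the line}
\label{sec:descent}
Let $F|k$ be a Galois extension of number fields with group $\Gamma$, of degree divisible by $N$. Let $\theta\in O_F$ generate $F|k$, put $f(t):=\prod_{\sigma\in\Gamma}(t-\sigma\theta)$, and let $a\in k^\times$. Denote by $C$ the curve with affine equation
$$Y^N=af(t).$$
The cover $t:C\to\mathbb{P}^1$ is totally ramified at $P:=(\theta,0)\in C(F)$ and at its conjugates. It is unramified over $\infty$, where the fiber is given by $Z^N=a$. The function $\varphi_\sigma:=(t-\sigma\theta)/(t-\theta)\in F(C)$ has divisor $N(\sigma P-P)$.

\begin{prop}
\label{prop:descent}
\begin{itemize}
\item[a)] One has $(\chi,a)\in\Br(C/k)$ for all $\chi\in\Hom(\Gamma,\zz/N)$.
\item[b)] Let $\alpha\in\Br(C/k)$. Then there is a divisor $D$ on $C_F$, disjoint from the points $\sigma P$, such that the elements $u_\sigma:=\varphi_\sigma(D)\in F^\times$ have the following properties:
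\begin{itemize}
\item[i)] $u_{\sigma\tau}\equiv u_\sigma\cdot\sigma(u_\tau)$ mod $F^{\times N}$, for all $\sigma,\tau\in\Gamma$.
\item[ii)] If $w|v$ is a finite place, unramified in $F|k$ and with Frobenius $g\in\Gamma$, then $\inv_v(\alpha)=\ord_w(u_g)/N$ in $\qq/\zz$.
\end{itemize}
\end{itemize}
\end{prop}
\begin{proof}
Over $k(C)$ we have $(\chi,a)=(\chi,Y^N)-(\chi,f(t))$. Both terms vanish, the second one because $f(t)$ is a norm from $F(C)$. This shows a).

For b), note that $F$ splits $\alpha$, since $C(F)\neq\emptyset$. So $\alpha$ is represented by a $2$-cocycle $(c_{\sigma,\tau})$ of $\Gamma$ with values in $F^\times$. As $k(C)$ splits $\alpha$, there are $h_\sigma\in F(C)^\times$ with $c_{\sigma,\tau}=h_\sigma\,\sigma(h_\tau)\,h_{\sigma\tau}^{-1}$. The divisors of the $h_\sigma$ form a $1$-cocycle in the permutation module $\mathrm{Div}(C_F)$, whose first cohomology vanishes. Hence $\dv(h_\sigma)=\sigma D-D$ for some divisor $D$. We may move $D$ within its linear equivalence class away from the points $\sigma P$. This changes $(h_\sigma)$ by a coboundary and leaves $(c_{\sigma,\tau})$ unchanged.

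By Weil reciprocity,
$$\sigma(u_\tau)=(\sigma\varphi_\tau)(D+\dv h_\sigma)=(\sigma\varphi_\tau)(D)\cdot\left(\frac{h_\sigma(\sigma\tau P)}{h_\sigma(\sigma P)}\right)^N.$$
Together with $\varphi_{\sigma\tau}=\varphi_\sigma\cdot\sigma\varphi_\tau$, this gives
\begin{equation}
\label{eq:cocycle}
u_{\sigma\tau}=u_\sigma\cdot\sigma(u_\tau)\cdot\left(\frac{h_\sigma(\sigma P)}{h_\sigma(\sigma\tau P)}\right)^N,
\end{equation}
and i) follows.

In the situation of ii), let $d$ be the order of $g$, and note that $\ord_w$ is $g$-invariant. Over $k_v$, the class $\alpha$ is the cyclic algebra attached to $F_w|k_v$, the generator $g$, and the constant
$$c:=\prod_{i=0}^{d-1}c_{g^i,g}=\prod_{i=0}^{d-1}g^i(h_g).$$
Thus $\inv_v(\alpha)=\ord_w(c)/d$. Evaluating the last product at $P$ shows that $\ord_w(c)=\sum_i\ord_w(h_g(g^iP))$. Now apply $\ord_w$ to \eqref{eq:cocycle} with $\sigma=g$ and $\tau=g^i$, and sum over $i$ modulo $d$. The result is
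$$0=d\ord_w(u_g)+Nd\ord_w(h_g(gP))-N\ord_w(c).$$
Dividing by $Nd$ proves ii).
\end{proof}

Next, we describe the elements $u_\sigma$ at primes of good reduction and at twisting primes.

\begin{lemma}
\label{lem:local}
Let $D$ be a divisor on $C_F$ disjoint from the points $\sigma P$, and let $u_\sigma=\varphi_\sigma(D)$. Let $w\nmid N$ be a finite place of $F$ at which all differences $\rho\theta-\tau\theta$ $(\rho\neq\tau)$ are units.
\begin{itemize}
\item[a)] If $\ord_w(a)=0$, then $\ord_w(u_\sigma)\equiv 0$ mod $N$.
\item[b)] If $\ord_w(a)\equiv 1$ mod $N$, and the above differences are $N$-th powers in $F_w$, then $u_\sigma\in a^{\zz}F_w^{\times N}$.
\end{itemize}
\end{lemma}
\begin{proof}
The element $u_\sigma$ is a product of powers of norms $\Nm_{K|F_w}(\varphi_\sigma(Q))$, where $Q$ is a closed point of $C_{F_w}$ with residue field $K$. It suffices to treat one such norm.

\textit{Case 1}: $t(Q)$ is integral and has the same reduction as some $\tau\theta$. For $\rho\neq\tau$, the element $t(Q)-\rho\theta$ is then a unit. In case b) it is even an $N$-th power, by Hensel's lemma. The equation of $C$ now shows that $t(Q)-\tau\theta$ has valuation divisible by $N$ in case a), and lies in $a^{-1}K^{\times N}$ in case b). Both claims follow.

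\textit{Case 2}: $t(Q)$ is any other point of $\mathbb{P}^1(K)$. Then $\varphi_\sigma(Q)$ is a unit, which settles a). Since $N$ divides $\deg f$, the valuation of $a$ in $K$ is divisible by $N$. In case b), the ramification index of $K|F_w$ is therefore divisible by $N$. As $w\nmid N$, norms of units of $K$ are then $N$-th powers.
\end{proof}

\section{Cyclic extensions with prescribed decomposition groups}
\label{sec:char}

Throughout this section, $k$ is a number field and $m$ is the (even) number of roots of unity in $k$. We assume that $m$ divides $N$, and fix a primitive $N$-th root of unity $\zeta$. Furthermore, $F|k$ is a finite Galois extension with group $\Gamma$ such that $F\cap k(\zeta)=k$. In particular, the $N$-th roots of unity in $F$ are the powers of $\zeta^{N/m}$, and they lie in $k$.

\begin{defi}
\label{def:datum}
Let $\Omega|k$ be a finite Galois extension containing $F(\zeta)$. Let $S$ be a finite set of places of $k$ containing the archimedean places, the divisors of $N$ and the places ramified in $\Omega$. A \textit{local datum} for $(\Omega,S)$ is a family $y=(y_w)$ of unramified characters of the fields $F_w$, for $w$ over $S$, such that $y_w=0$ whenever $w$ is ramified over $k$, and
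$$\sum_w y_w(u)=0\quad\text{ for all } u\in F^\times\cap\Omega^{\times N}.$$
\end{defi}

The goal of this section is the following result.

\begin{theorem}
\label{thm:char}
Let $y^{(1)},\dots,y^{(l)}$ be local data for $(\Omega,S)$. Then there exist characters $x^{(1)},\dots,x^{(l)}$ of $F$, and a finite set $T$ of primes of $k$ which lie outside $S$ and split completely in $\Omega$, such that the following hold:
\begin{itemize}
\item[a)] $x^{(i)}_w=y^{(i)}_w$ for all $w$ over $S$, and $x^{(i)}$ is ramified only over $T$.
\item[b)] For each $q\in T$ there is exactly one pair $(i,\fp)$, with $\fp$ a prime of $F$ over $q$, such that $x^{(i)}_\fp\neq 0$. This local character is totally ramified.
\end{itemize}
\end{theorem}

\subsection{Kummer classes attached to characters}
For a character $x$ of $F$, let $\kappa(x)\in F^\times/F^{\times N}=H^1(F,\mu_N)$ be the class of the cocycle $g\mapsto\zeta^{(N/m)x(g)}$. We use the same notation for characters of completions of $F$. The map $\kappa$ commutes with the action of $\Gamma$, since $\zeta^{N/m}\in k$. For characters $z,z'$ of a completion $F_w$, graded commutativity of the cup product gives
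\begin{equation}
\label{eq:skew}
z(\kappa(z'))=-z'(\kappa(z)).
\end{equation}
Both sides vanish if $z$ and $z'$ are unramified, because $\kappa(z')$ then has valuation divisible by $N$.

\begin{lemma}
\label{lem:kummer}
Let $z_1,\dots,z_r$ be characters of $F$. Assume that each of them is totally ramified at some prime at which $\Omega|F$ and all the other $z_j$ are unramified. Let $L$ be the compositum of $\Omega$ with the fields cut out by the $z_i$. Then $F^\times\cap L^{\times N}$ is generated by $F^\times\cap\Omega^{\times N}$ and the classes $\kappa(z_i)$.
\end{lemma}
\begin{proof}
By the assumption on ramification, $\Gal(L|F)=\Gal(\Omega|F)\times(\zz/N)^r$, where the $z_i$ are the coordinates on the second factor. The group $(F^\times\cap L^{\times N})/F^{\times N}$ equals $H^1(\Gal(L|F),\mu_N)$. The restriction of a cocycle to the second factor is a homomorphism whose values are fixed by the first factor. So it takes values in $\langle\zeta^{N/m}\rangle$, and agrees with a combination of the $\kappa(z_i)$. After removing this combination, the class is inflated from $\Gal(\Omega|F)$.
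\end{proof}

\subsection{Characters with one ramified prime}
Fix a local datum $y$ for $(\Omega,S)$. We call a character $x$ of $F$ \textit{basic}, with prime $\fp$, if the following hold:
\begin{itemize}
\item $x_w=y_w$ for all $w$ over $S$, and $x$ is unramified outside $\fp$.
\item The prime of $k$ below $\fp$ lies outside $S$ and splits completely in $\Omega$.
\item For some prime $\fP$ of $\Omega$ over $\fp$ and all units $u$ of $F_\fp$, one has
$$\zeta^{x_\fp(u)}\equiv u^{(|O_F/\fp|-1)/N}\mod\fP.$$
\end{itemize}
By the last condition, $x_\fp$ is totally ramified, and $x_\fp(\kappa(z))=(N/m)z(\Fr_\fp)$ for every unramified character $z$ of $F_\fp$. For $\sigma\in\Gamma$, the conjugate $\sigma x$ is ramified exactly at $\sigma\fp$. Using \eqref{eq:skew} and the equivariance of $\kappa$, we get
\begin{equation}
\label{eq:tame}
z(\kappa(\sigma x))=-\frac{N}{m}\,z(\Fr_{\sigma\fp})\quad\text{ for every unramified character $z$ of $F_{\sigma\fp}$.}
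\end{equation}
For a function $\lambda:\Gamma\to\zz/N$, write $\lambda^*(\sigma):=\lambda(\sigma^{-1})$.

\begin{lemma}
\label{lem:exist}
Let $x_1,\dots,x_r$ $(r\ge0)$ be basic characters whose primes $\fp_1,\dots,\fp_r$ lie over distinct primes of $k$. Let $\lambda_i,\nu_i:\Gamma\to\zz/N$ be functions with $\lambda_i\equiv\nu_i^*$ mod $m$. Then there is a basic character $x$, whose prime $\fp$ lies over yet another prime of $k$, such that
$$x(\Fr_{\sigma\fp_i})=\lambda_i(\sigma)\quad\text{and}\quad x_i(\Fr_{\sigma\fp})=\nu_i(\sigma)\qquad\text{for all $i$ and all $\sigma\in\Gamma$.}$$
\end{lemma}
\begin{proof}
Let $\Sigma$ consist of the places over $S$ and the primes $\sigma\fp_i$. Extend $y$ to $\Sigma$, by letting $y_{\sigma\fp_i}$ be unramified with value $\lambda_i(\sigma)$ at the Frobenius. Define $\delta:V_\Sigma\to\zz/N$ by $\delta(u):=-\sum_{w\in\Sigma}y_w(u)$.

Let $L$ be the compositum of $\Omega$ with the fields cut out by all $\sigma x_i$. Let $\gamma\in\Gal(L|\Omega)$ be the element with $(\sigma x_i)(\gamma)=\nu_i(\sigma^{-1})$ for all $i$ and $\sigma$. We claim that
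\begin{equation}
\label{eq:compat}
\gamma(u^{1/N})=\zeta^{\delta(u)}u^{1/N}\quad\text{ for all }u\in F^\times\cap L^{\times N}.
\end{equation}
Note that such $u$ lie in $V_\Sigma$, as $L|F$ is unramified outside $\Sigma$. By Lemma \ref{lem:kummer} there are two cases to check. If $u\in\Omega^{\times N}$, then $\gamma$ fixes $u^{1/N}$. Also $\delta(u)=0$, by Definition \ref{def:datum} and because $u$ is an $N$-th power at each $\sigma\fp_i$. If $u$ represents $\kappa(\sigma x_i)$, then only the prime $\sigma\fp_i$ contributes to $\delta(u)$, and \eqref{eq:tame} gives $\delta(u)=(N/m)\lambda_i(\sigma)$. On the other hand, $\gamma$ multiplies $u^{1/N}$ by $\zeta^{(N/m)\nu_i(\sigma^{-1})}$. This proves \eqref{eq:compat}.

By Kummer theory, $\gamma$ therefore extends to an automorphism of the abelian extension $L(V_\Sigma^{1/N})|\Omega$ which multiplies $u^{1/N}$ by $\zeta^{\delta(u)}$ for all $u\in V_\Sigma$. By Chebotarev's theorem, this automorphism is the Frobenius of infinitely many primes $\fP$ of $\Omega$ of degree one over $k$. Choose one whose restriction $\fp$ to $F$ is not in $\Sigma$. Then
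$$x_i(\Fr_{\sigma\fp})=(\sigma^{-1}x_i)(\gamma)=\nu_i(\sigma).$$

Define $y_\fp$ on the units of $F_\fp$ by the power residue symbol modulo $\fP$, as in the definition of a basic character, and extend it to $F_\fp^\times$. By the choice of $\fP$, the homomorphism $u\mapsto\sum_{w\in\Sigma\cup\{\fp\}}y_w(u)$ on $V_{\Sigma\cup\{\fp\}}$ vanishes on $V_\Sigma$, which is the kernel of $\ord_\fp$ mod $N$. So it is a multiple of $\ord_\fp$, and it becomes zero after changing $y_\fp$ by an unramified character. Proposition \ref{prop:cft}a) now yields $x$.
\end{proof}

The \textit{spin} of a basic character $x$ with prime $\fp$ is the function $s:\Gamma\to\zz/N$ given by $s(1):=0$ and $s(\sigma):=x(\Fr_{\sigma\fp})$ for $\sigma\neq1$. Lemma \ref{lem:exist} gives no control over the spin, but reciprocity imposes some symmetry.

\begin{lemma}
\label{lem:spin}
The spin of a basic character can be written as $s=h+h'$, with functions $h,h':\Gamma\to\zz/N$ such that $h'\equiv h^*$ mod $m$.
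\end{lemma}
\begin{proof}
It suffices to show that $s\equiv s^*$ mod $m$, and that $s(\sigma)$ is even whenever $\sigma$ has order $2$. Indeed, we may then let $h(\sigma)$ be a half of $s(\sigma)$ if $\sigma^2=1$. From every other pair $\{\sigma,\sigma^{-1}\}$ we pick one element $\sigma$ and set $h(\sigma):=s(\sigma)$, $h(\sigma^{-1}):=0$. Finally we put $h':=s-h$.

For the first assertion, let $\sigma\neq 1$ and apply Artin reciprocity to $x$ and $\kappa(\sigma x)$. Only $\fp$ and $\sigma\fp$ contribute. Their contributions are $(N/m)s(\sigma^{-1})$ and, by \eqref{eq:tame}, $-(N/m)s(\sigma)$.

For the second assertion, let $\sigma$ have order $2$, let $E$ be its fixed field, and let $\overline{x}$ be $x$ mod $2$. Inducing $\overline{x}$ from $F$ to $E$ gives a homomorphism $\psi$ from the absolute Galois group of $E$ to $H:=C_2\wr C_2$. Its restriction to $F$ is $(\overline{x},\sigma\overline{x})$, with values in the base group $C_2\times C_2$. View $H$ as the central quotient of the dihedral group
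$$\widetilde{H}:=\langle r_1,r_2\mid r_1^2=r_2^2=(r_1r_2)^8=1\rangle,$$
where $r_1$ maps to $(1,0)\in C_2\times C_2$ and $r_2$ interchanges the two factors. We need two properties of $\widetilde{H}$. Firstly, every involution of $H$ outside the base group lifts to an involution. Secondly, the lifts of $(1,0)$ are involutions, and they do not commute with any lift of $(0,1)$ or $(1,1)$.

The obstruction to lifting $\psi$ to $\widetilde{H}$ is a class in $\Br(E)$. It vanishes at every place where $\psi$ is unramified. At a place which ramifies in $F|E$, finite or not, $x$ is locally trivial by Definition \ref{def:datum}. The local image of $\psi$ is then generated by an involution outside the base group, so the obstruction vanishes there as well. The only remaining place is the prime $\fq$ below $\fp$. By reciprocity, $\psi$ must also lift at $\fq$.

The prime $\fq$ is odd and splits in $F$. Under $\psi$, a generator of tame inertia at $\fq$ maps to $(1,0)$, and a Frobenius element maps to an element with second coordinate $s(\sigma)$ mod $2$. Under a lift of $\psi$, inertia has image of order $2$, and this image is normalized, hence centralized, by the Frobenius. Thus $s(\sigma)$ is even.
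\end{proof}

\subsection{Cancellation of spins}
\begin{proof}[Proof of Theorem \ref{thm:char}]
First consider a single datum $y$. For each function $s$ which occurs as a spin, fix a decomposition $s=h+h'$ as in Lemma \ref{lem:spin}. We look for three basic characters $x_1,x_2,x_3$ with the same spin $s$, whose primes $\fp_1,\fp_2,\fp_3$ lie over distinct primes of $k$, such that the functions $\ell_{ij}(\sigma):=x_i(\Fr_{\sigma\fp_j})$ are as follows:
\begin{equation}
\label{eq:links}
(\ell_{12},\ell_{21})=(-h',-h),\qquad(\ell_{13},\ell_{31})=(h,h'),\qquad(\ell_{23},\ell_{32})=(h',h).
\end{equation}
Each of these three pairs satisfies the congruence required in Lemma \ref{lem:exist}.

We use that lemma to produce basic characters one after the other, until some spin has occurred three times. At each step, for every spin which has occurred so far, we prescribe the relation of the new character to the one or two earlier characters with this spin. We do so according to \eqref{eq:links}, as though the new character were the next one with this spin. These prescriptions involve disjoint sets of earlier characters, so they can be imposed together. As there are only finitely many possible spins, the process stops, and it then yields a triple as desired.

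Set $x:=x_1+x_2-x_3$. Then $x_w=y_w$ for $w$ over $S$. The character $x$ is totally ramified at $\fp_1,\fp_2,\fp_3$ and unramified elsewhere. For $\sigma\neq1$, its values at the Frobenius elements of $\sigma\fp_1$, $\sigma\fp_2$ and $\sigma\fp_3$ are the values at $\sigma$ of
$$s+\ell_{21}-\ell_{31},\qquad s+\ell_{12}-\ell_{32},\qquad \ell_{13}+\ell_{23}-s$$
respectively. All three functions vanish by \eqref{eq:links}. This proves the theorem for $l=1$.

For general $l$, construct $x^{(1)}$ in this way. Let $\Omega'$ be the compositum of $\Omega$ with the fields cut out by the conjugates $\sigma x^{(1)}$, and let $S'$ be the union of $S$ with the three new primes of $k$. Extend $y^{(2)},\dots,y^{(l)}$ by zero to the places over $S'$. These families are local data for $(\Omega',S')$. This follows from Lemma \ref{lem:kummer}, since the $\sigma x^{(1)}$ are unramified over $S$. By induction we obtain $x^{(2)},\dots,x^{(l)}$ for $(\Omega',S')$. They are locally trivial over $S'\setminus S$. Conversely, $x^{(1)}$ is locally trivial over the primes chosen later, since those split completely in $\Omega'$. Hence a) and b) hold.
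\end{proof}

\section{Realization of relative Brauer groups}
\label{sec:main}

\subsection{Main result}
For a set $R$ of real places of $k$, let $\Br_R(k)$ denote the group of Brauer classes whose invariants vanish outside $R$. By reciprocity, this group is trivial if $|R|\le1$.

\begin{theorem}
\label{thm:main}
Let $k$ be a number field and $B\le\Br(k)$ a finite subgroup. Let $R$ be the set of real places $v$ with $\inv_v(B)\neq0$. For each finite place $v$, let $n_v$ be a positive integer annihilating $\inv_v(B)$, with $n_v=1$ for almost all $v$. Then there is a curve $C$ over $k$, of the form $Y^N=af(t)$, such that:
\begin{itemize}
\item[a)] $C$ has index $n_v$ over $k_v$ for every finite $v$, and $C(k_v)\neq\emptyset$ for every real $v\notin R$.
\item[b)] $B\subseteq\Br(C/k)\subseteq B+\Br_R(k)$.
\end{itemize}
In particular, $\Br(C/k)=B$ if $|R|\le 1$.
\end{theorem}

Theorem \ref{thm:intro} follows at once, in view of the finiteness of $\Br(C/k)$ recalled in the introduction.

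\begin{proof}
Let $S_0$ consist of the finite places with $n_v>1$, together with one finite place $v_0$ with $n_{v_0}=1$. Fix uniformizers $\pi_v$ for $v\in S_0$. Let $n$ be a common multiple of the $n_v$, let $m$ be the number of roots of unity in $k$, and set
$$N:=mn^2.$$
Choose generators $\beta_1,\dots,\beta_r$ of $B$, with $r\ge1$. For $v\in S_0$, write the order of $\inv_v(B)$ as $n_v/e_v$. In particular $e_{v_0}=1$. Then $\inv_v(\beta_j)=e_vi_{j,v}/n_v$ with integers $i_{1,v},\dots,i_{r,v}$ which generate $\zz/(n_v/e_v)$. By the Chinese remainder theorem, we may choose them so that they even generate $\zz/n_v$.

\medskip
\textit{Step 1: The field $F$ and the polynomial $f$.}
Choose distinct primes $v_1,\dots,v_r$ outside $S_0$, not dividing $N$, which split completely in $k(\mu_N)$. By Proposition \ref{prop:cft}b), there are characters $\chi_1,\dots,\chi_r$ of $k$ such that:
\begin{itemize}
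\item For $v\in S_0$, the character $\chi_j$ is unramified at $v$, and $\chi_j(\Fr_v)=i_{j,v}N/n_v$.
\item For real $v$, the character $\chi_j$ is non-trivial at $v$ if and only if $\beta_j$ is.
\item The character $\chi_j$ is unramified at $v_i$, and $\chi_j(\Fr_{v_i})$ is $1$ for $i=j$ and $0$ otherwise.
\end{itemize}
The hypothesis at the places over $2$ holds because $N/n_v$ is even. Let $F$ be the compositum of the fields cut out by the $\chi_j$. Then $\Gamma:=\Gal(F|k)$ is isomorphic to $(\zz/N)^r$, with coordinates $\chi_j$. It is generated by the $\Fr_{v_i}$, whence $F\cap k(\mu_N)=k$. For $v\in S_0$, the Frobenius $g_v\in\Gamma$ has order $n_v$ and is an $m$-th power in $\Gamma$.

Let $W$ be the set of places of $F$ over $S_0$. For $v\in S_0$, choose a monic integral polynomial over $k_v$ of degree $n_v$ with irreducible reduction. For each $w|v$, let $\vartheta_w\in F_w$ be one of its roots. Choose distinct positive integers $j_w$ $(w\in W)$, and let $\theta\in O_F$ be sufficiently close to $\vartheta_w+\pi_v^{Nj_w}$ at each $w\in W$. Then the conjugates of $\theta$ are distinct, and
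\begin{equation}
\label{eq:diff}
\ord_w(\sigma\theta-\tau\theta)\equiv0\mod N\qquad\text{ for all $w\in W$ and $\sigma\neq\tau$.}
\end{equation}
Moreover, for $w|v$ in $W$, the reduction of each $\sigma\theta$ at $w$ has degree $n_v$ over the residue field of $v$. Let $f$ be the minimal polynomial of $\theta$ over $k$. Let $S_1$ consist of $S_0$, the archimedean places, and the divisors of $N$ and of the discriminant of $f$.

\medskip
\textit{Step 2: Writing $B$ in terms of cyclic algebras.}
Consider the idele with components $\pi_v^{e_v}$ for $v\in S_0$, $-1$ for $v\in R$, and $1$ elsewhere. The value of $\chi_j/N$ at this idele is $\sum_v\inv_v(\beta_j)=0$. So its class is a norm from $F$. Apply Lemma \ref{lem:approx} with $L=F$ and $\Sigma=S_1$. We obtain an element $b\in k^\times$ which agrees with this idele on $S_1$ up to $N$-th powers, and which is a unit outside $S_1\cup\{q_1\}$, for a prime $q_1$ completely split in $F$. A comparison of local invariants shows that $(\chi_j,b)=\beta_j$. Hence
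\begin{equation}
\label{eq:B}
B=\{(\chi,b)\ :\ \chi\in\Hom(\Gamma,\zz/N)\}.
\end{equation}

\medskip
\textit{Step 3: Choice of the twist.}
Set $S:=S_1\cup\{q_1\}$. Let $\Omega$ be generated over $F(\mu_N)$ by the $N$-th roots of $b$ and of all $\sigma\theta-\tau\theta$ with $\sigma\ne\tau$. Then $(\Omega,S)$ is as in Definition \ref{def:datum}. Consider the map
$$\mathrm{val}:F^\times\to(\zz/N)^W,\qquad u\mapsto(\ord_w(u))_{w\in W},$$
and put $U:=\mathrm{val}(F^\times\cap\Omega^{\times N})$. Let $y^{(1)},\dots,y^{(l)}$ generate the annihilator of $U$ under the standard pairing on $(\zz/N)^W$. We view each $y^{(i)}$ as a family of unramified local characters, given by their values at Frobenius, and extend it by zero to all places over $S$. These families are local data. Let $T$ and $x^{(1)},\dots,x^{(l)}$ be as in Theorem \ref{thm:char}. Let $\Psi$ be the compositum of $\Omega$ with the fields cut out by all $\sigma x^{(i)}$. It is Galois over $k$.

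For $q\in T$, the completion of $\Psi$ at $q$ is the totally ramified cyclic extension of $k_q=F_\fp$ cut out by the character $x^{(i)}_\fp$ of Theorem \ref{thm:char}b). Choose a uniformizer $a_q$ of $k_q$ which is a norm from this extension. Apply Lemma \ref{lem:approx} with $L=\Psi$ and $\Sigma=S\cup T$, to the idele with components $a_q$ for $q\in T$ and $1$ elsewhere. Let $a$ be the product of $b$ with the resulting element. Since $b$ is an $N$-th power at each $q\in T$, the following hold:
\begin{itemize}
\item[(A1)] $a\in bk_v^{\times N}$ for all $v\in S$.
\item[(A2)] For $q\in T$, one has $\ord_q(a)\equiv1$ mod $N$, and $x^{(i)}_\fp(a)=0$ for all $i$ and all $\fp|q$.
\item[(A3)] $a$ is a unit outside $S\cup T\cup\{q_2\}$, for a prime $q_2$ completely split in $\Psi$.
\end{itemize}
Let $C$ be the curve $Y^N=af(t)$. The primes in $T\cup\{q_2\}$ split completely in $F$. So (A1) and (A3) show that $(\chi,a)=(\chi,b)$ for all $\chi\in\Hom(\Gamma,\zz/N)$. By \eqref{eq:B} and Proposition \ref{prop:descent}a), we get $B\subseteq\Br(C/k)$.

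\medskip
\textit{Step 4: The local indices.}
For $v\in S_1\setminus(S_0\cup R)$, the element $a$ is an $N$-th power in $k_v$, so $C$ has a $k_v$-point over $t=\infty$. The primes in $T\cup\{q_1,q_2\}$ split completely in $F$, so that $P$ provides a local point there. At every other finite place outside $S_0$, the affine curve $Y^N=af(t)$ has smooth and geometrically irreducible reduction. By the Weil bound and Hensel's lemma, it has points over the unramified extensions of all large degrees. So the index is $1$.

Now let $v\in S_0$. The point $P$ is defined over an extension of $k_v$ of degree $n_v$. Let $Q$ be any closed point of $C_{k_v}$, with residue field $K$. If $t(Q)$ is integral and has the same reduction as a root of $f$, then $n_v$ divides the residue degree of $K|k_v$. Otherwise the valuation of $a$ in $K$ is divisible by $N$, as in the proof of Lemma \ref{lem:local}. The ramification index of $K|k_v$ is then a multiple of $N/e_v$, and hence of $n_v$. So the index equals $n_v$, and a) is proved.

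\medskip
\textit{Step 5: The upper bound.}
We first describe the group $U$.

\textbf{Claim}: Let $(z_w)\in U$. Then $z_w$ depends only on the place $v\in S_0$ below $w$. Writing $z_v$ for this value, one has $m(z_v-e_vz_{v_0})=0$ in $\zz/N$.

By Kummer theory over $F(\mu_N)$, the group $F^\times\cap\Omega^{\times N}$ is generated by $b$, the differences $\sigma\theta-\tau\theta$, and $F^\times\cap F(\mu_N)^{\times N}$. The claim holds for $b$, since $\ord_v(b)\equiv e_v$ mod $N$ and $e_{v_0}=1$. It holds for the differences by \eqref{eq:diff}. Finally, let $G:=\Gal(k(\mu_N)|k)\cong\Gal(F(\mu_N)|F)$. Then
$$(k^\times\cap k(\mu_N)^{\times N})/k^{\times N}=H^1(G,\mu_N)=(F^\times\cap F(\mu_N)^{\times N})/F^{\times N},$$
so the remaining generators may be taken in $k^\times$. If an element of the abelian group $G$ acts on $\mu_N$ as the $j$-th power, then $j-1$ annihilates $H^1(G,\mu_N)$. The greatest common divisor of $N$ and these numbers $j-1$ is $m$. So the valuations of the remaining generators are annihilated by $m$ in $\zz/N$. This proves the claim.

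Now let $\alpha\in\Br(C/k)$, and let $u_\sigma$ $(\sigma\in\Gamma)$ be as in Proposition \ref{prop:descent}b). Consider the reciprocity law $\sum_w x^{(i)}_w(u_\sigma)=0$. We check that all terms with $w\notin W$ vanish.
\begin{itemize}
\item If $w\notin W$ lies over $S$ or over $q_2$, then $x^{(i)}_w=0$.
\item If $w$ lies over $q\in T$, then $q$ splits completely in $\Omega$, and Lemma \ref{lem:local}b) gives $u_\sigma\in a^\zz F_w^{\times N}$. So the term vanishes by (A2).
\item At all other $w\notin W$, the character $x^{(i)}$ is unramified, and $\ord_w(u_\sigma)\equiv0$ mod $N$ by Lemma \ref{lem:local}a).
\end{itemize}
Therefore $\mathrm{val}(u_\sigma)$ is orthogonal to all $y^{(i)}$. As the pairing on $(\zz/N)^W$ is perfect, we conclude that $\mathrm{val}(u_\sigma)\in U$ for every $\sigma\in\Gamma$.

For $v\in S_0$, define $\xi_v:\Gamma\to\zz/N$ by $\xi_v(\sigma):=\ord_w(u_\sigma)$, with any $w|v$. By the claim, this does not depend on $w$. Proposition \ref{prop:descent}b)i) then shows that $\xi_v$ is a homomorphism. Put $\chi:=\xi_{v_0}$. Again by the claim, $m(\xi_v-e_v\chi)=0$. Since $g_v$ is an $m$-th power in $\Gamma$, it follows that $\xi_v(g_v)=e_v\chi(g_v)$. Proposition \ref{prop:descent}b)ii) now yields
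$$\inv_v(\alpha)=\frac{\xi_v(g_v)}{N}=\frac{e_v\chi(g_v)}{N}=\inv_v(\chi,b)\qquad\text{ for all }v\in S_0.$$
At places outside $S_0\cup R$, the curve $C$ has index $1$, so both $\alpha$ and $(\chi,b)$ have invariant zero there. Hence $\alpha-(\chi,b)\in\Br_R(k)$. Together with \eqref{eq:B}, this proves b).
\end{proof}

\begin{remark}
The curve constructed above has genus $(N-1)(N^r-2)/2$, where $N=mn^2$. For fixed $k$, this depends only on the number of generators of $B$ and on a common multiple $n$ of the local indices. It does not depend on the number or the size of the ramified places. Replacing $n$ by its multiples gives solutions of arbitrarily large genus.
\end{remark}

\subsection{Example: The local-global principle for splitting}
For a curve $C$ over $k$, let $\Br^{\mathrm{loc}}(C/k)$ be the group of classes in $\Br(k)$ which are split by $k_v(C)$ for every place $v$. It contains $\Br(C/k)$. By the theorem of Roquette and Lichtenbaum, the condition at a finite place $v$ is that the local index annihilates the invariant at $v$.

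For instance, let $\beta\in\Br(\qq)$ have invariants $\frac15,\frac15,\frac35$ at three primes, and let $\alpha$ have invariants $\frac15,\frac25,\frac25$ at the same primes, all other invariants being zero. Every curve which splits $\beta$ also splits $\alpha$ over every completion. Nevertheless, Theorem \ref{thm:intro} provides a curve which splits $\beta$ and no class outside $\langle\beta\rangle$. More generally, the gap between the two groups can be prescribed.

\begin{kor}
\label{kor:defect}
Let $k$ be any number field and $A$ any finite abelian group. Then there is a curve $C$ over $k$ with $\Br(C/k)=0$ and $\Br^{\mathrm{loc}}(C/k)\cong A$.
\end{kor}
\begin{proof}
Write $A\cong\zz/d_1\times\dots\times\zz/d_s$, and let $d_0$ be the exponent of $A$. Apply Theorem \ref{thm:main} with $B=0$, with local indices $d_0,\dots,d_s$ at $s+1$ distinct finite places, and with index $1$ elsewhere. Then $\Br^{\mathrm{loc}}(C/k)$ consists of the tuples in $\bigoplus_{i=0}^s\frac{1}{d_i}\zz/\zz$ with sum zero. Omitting the coordinate $i=0$ identifies this group with $A$.
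\end{proof}

\subsection{Fields with several real places}
\label{sec:real}
If $|R|\ge2$, Theorem \ref{thm:main} only shows that $\Br(C/k)/B$ is an elementary-abelian $2$-group of rank at most $|R|-1$. Equality still holds if $B$ contains $\Br_R(k)$. The reason for the restriction is that the elements $u_\sigma$ record the invariants of $\alpha$ at finite places only. The field $F$ is complex at all places over $R$, and reciprocity recovers just one further invariant. We have not been able to remove this restriction, so Problems \ref{prob:global} and \ref{prob:local} are not fully answered here for number fields with two or more real places.

\end{document}
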